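# Highly damped greybody factors of $d$-dimensional Gauss–Bonnet black holes at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the highly damped greybody factors of asymptotically flat Gauss–Bonnet black holes, with error estimates and without expanding in the coupling. The results hold in every dimension $d\ge5$ and for every positive coupling, for tensorial, vectorial and scalar gravitational perturbations and for test scalar fields. The three gravitational greybody factors have the same asymptotic form. It is quasiperiodic in the damping for $d=5$ and decays exponentially for $d\ge6$. At weak coupling we also sum, to all orders, the corrections that grow fastest with the frequency. The first term of this sum reproduces the known coefficient of the leading string correction for the Callan–Myers–Perry black hole.

## 1. Introduction

A black hole at temperature $T_{\mathcal H}=1/\beta$ emits bosons with mean occupation number [1]

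$$\langle n(\omega)\rangle=\frac{\gamma(\omega)}{e^{\beta\omega}-1}. \tag{1.1}$$

The greybody factor $\gamma(\omega)$ measures how much of a wave crosses the potential barrier outside the horizon. Continued to complex frequencies, it has poles at the quasinormal modes.

In Einstein gravity the monodromy method of Motl and Neitzke [2] gives, for large $\operatorname{Im}\omega$ and in every dimension [3, 4],

$$\gamma(\omega)\simeq\frac{e^{\beta\omega}-1}{e^{\beta\omega}+3}. \tag{1.2}$$

Moura and Rodrigues [5] computed the first order string correction to (1.2) for the Callan–Myers–Perry black hole [6], for tensorial perturbations and test scalar fields. They later treated all three types of gravitational perturbations of Gauss–Bonnet black holes, again to first order [7]. The corresponding quasinormal modes are in [8]. The correction is proportional to the coupling times $\omega^{(d-1)/(d-2)}$. However small the coupling is, these formulas therefore fail before the limit $\operatorname{Im}\omega\to\infty$ is reached. A similar growth occurs for string corrections in anti-de Sitter space [9].

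The limit of infinite damping at fixed Gauss–Bonnet coupling was examined by Daghigh, Kunstatter and Ziprick [10]. They located new complex singularities of the master equation, found that the contour cannot avoid them, and left the problem open. Daghigh and Green argued that the WKB approximation is invalid in this limit [11]. Overtones have since been studied numerically [12], but we know of no analytical solution.

In this article we solve that problem and obtain the scattering coefficients. We work with the exact tortoise coordinate, determine the two relevant Stokes lines for every $d$ and every positive coupling, and cross the new singularities with Bessel functions. The main results are (5.9) and (5.10) for gravitons, and (5.13) and (5.14) for test scalar fields. Equation (6.3) covers the intermediate frequencies and contains the perturbative regime of [5, 7].

## 2. Gauss–Bonnet black holes and their gravitational perturbations

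We consider the Lagrangian $\mathcal R+\frac\lambda2(\mathcal R_{abcd}\mathcal R^{abcd}-4\mathcal R_{ab}\mathcal R^{ab}+\mathcal R^2)$ in $d\ge5$ dimensions, and set

$$\alpha=\tfrac12(d-3)(d-4)\lambda>0,\qquad n=d-2,\qquad \varphi=\frac{\pi}{d-1}.$$

The black hole with horizon radius $R_H$ is [13]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad f=1+\frac{r^2(1-q)}{2\alpha},\qquad q^2=1+\Big(\frac{\rho_b}{r}\Big)^{d-1}. \tag{2.1}$$

Here $q>0$ for $r>0$, $\rho_b^{d-1}=4\alpha\mu$ and $\mu=R_H^{d-3}+\alpha R_H^{d-5}$. The inverse temperature is $\beta=4\pi/f'(R_H)$. The tortoise coordinate obeys $dx=dr/f$, and we normalize it by $x-r\to0$ at infinity. Primes denote $r$ derivatives, and a subscript $x$ denotes an $x$ derivative.

With time dependence $e^{i\omega t}$, each field satisfies a master equation

$$\psi_{xx}+\omega^2\psi=V\psi. \tag{2.2}$$

Let $L=\ell(\ell+d-3)$, with $\ell\ge2$ for gravitons, and define

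$$\tau=r^{d-3}q,\qquad K^2=r^2\tau'=r^{d-2}\,\frac{(d-5)q^2+d-1}{2q},\qquad N=2(L-n)\tau+n(d-1)\mu,\qquad P=\frac{rN}{K}.$$

The gravitational potentials were derived in [14]. We use them in the form of eq. (3.3) of [15], and add the potential $V_{\mathsf M}$ of a test scalar field:

$$
\begin{aligned}
V_{\mathsf T}&=\frac{Lf\tau''}{(d-4)r\tau'}+\frac{K_{xx}}{K}, &
V_{\mathsf V}&=\frac{(L-n)f\tau'}{(d-3)r\tau}+K\Big(\frac1K\Big)_{xx},\\
V_{\mathsf S}&=\frac{2LfP'}{nrP}+\frac NK\Big(\frac KN\Big)_{xx}, &
V_{\mathsf M}&=\frac{Lf}{r^2}+\frac{(r^{n/2})_{xx}}{r^{n/2}}.
\end{aligned}\tag{2.3}
$$

To first order in $\lambda$, (2.1) is the Callan–Myers–Perry metric, and

$$V_{\mathsf T}=V_{\mathsf M}+\frac{\lambda(d-1)\mu f}{r^{d+1}}\Big[2L-2(d-4)+\frac{(d-1)(d-4)\mu}{r^{d-3}}\Big]+O(\lambda^2).$$

The tensorial potential of [5] reduces to the same expression when the Tangherlini metric is inserted in its explicit $\lambda$ term. The equations of [5] are thus the first order truncations of the ones solved here.

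## 3. Greybody factors

Put $k=-i\omega$. Let $h_\pm$ be the solutions of (2.2) that equal $e^{\pm kx}$ times a power series in $e^{4\pi x/\beta}$, with constant term 1, near the horizon. Let $u_\pm\sim e^{\pm kx}$ at infinity. The transmission and reflection coefficients and the greybody factor are defined, as in [3, 4, 5], by

$$Th_-=u_-+Ru_+,\qquad \widetilde Th_+=u_++\widetilde Ru_-,\qquad \gamma=T\widetilde T=1-R\widetilde R. \tag{3.1}$$

All quantities are continued from $\omega>0$ into the first quadrant. The second quadrant follows from $\gamma(-\bar\omega)=\overline{\gamma(\omega)}$.

Only the continuation of $u_+$ needs comment. For $\omega>0$ it decays in the lower half of the $x$ plane, so its boundary condition can be imposed on a vertical ray going to $-i\infty$. In that form the condition defines $u_+$ holomorphically for $\operatorname{Re}\omega>0$, and continuously up to the imaginary axis.

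Let $\hat u_-(x)=u_-(x+i\beta/2)$ be the result of carrying $u_-$ once around the horizon. With $W[a,b]=ab_x-a_xb$, define

$$\mathcal W_0=\frac{W[u_-,h_+]}{2k},\qquad \mathcal W_1=\frac{W[h_+,u_+]}{2k},\qquad \mathcal W_2=\frac{W[u_-,\hat u_-]}{2k}.$$

Since $W[u_-,u_+]=W[h_-,h_+]=2k$, (3.1) gives

$$\mathcal W_0=1/\widetilde T,\qquad \mathcal W_1=\widetilde R/\widetilde T,\qquad u_-=\mathcal W_0h_--(R/T)h_+.$$

The loop multiplies $h_\pm$ by $e^{\pm\beta\omega/2}$, so $\mathcal W_2=-2\mathcal W_0(R/T)\sinh(\beta\omega/2)$. Using $1/\gamma=1+(R/T)(\widetilde R/\widetilde T)$, we get the exact relations

$$\gamma=\frac{e^{\beta\omega}-1}{e^{\beta\omega}-1+\mathcal F},\qquad R=-\frac{e^{\beta\omega/2}\,\mathcal W_2}{e^{\beta\omega}-1+\mathcal F},\qquad \mathcal F=-e^{\beta\omega/2}\,\frac{\mathcal W_1\mathcal W_2}{\mathcal W_0}. \tag{3.2}$$

The Einstein result (1.2) corresponds to $\mathcal F\to4$.

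By the asymptotic limit we mean

$$\operatorname{Im}\omega\to+\infty,\qquad 0\le\operatorname{Re}\omega\le C, \tag{3.3}$$

with $C$ arbitrary and with $d,\ell,R_H$ fixed. Until section 6, $\alpha$ is also fixed. Error estimates are uniform in the strip (3.3).

## 4. Stokes lines at finite coupling

In the limit (3.3) the Stokes lines are the vertical lines of the $x$ plane. We need one that encircles the horizon, for $\mathcal W_2$, and one that reaches infinity, for $\mathcal W_1$.

### 4.1 Singular points

We use $q$ as a coordinate on the half plane $H=\{\operatorname{Im}q<0\}$, with $r=\rho_b(q^2-1)^{-1/(d-1)}$ positive for $q>1$. Write $\arg(q\mp1)=-\vartheta_\mp$, so that $0<\vartheta_+<\vartheta_-<\pi$. Then

$$\arg r=\frac{\vartheta_-+\vartheta_+}{d-1},\qquad \arg(1-f)=-\frac{(d-3)\vartheta_--2\vartheta_+}{d-1}\in(-\pi,0).$$

Hence $\operatorname{Im}f>0$ in $H$, and $x(q)$ is holomorphic there with nonzero derivative.

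On the negative imaginary axis put $q=-i\cot\chi$, with $0<\chi\le\pi/2$. There $r=\rho e^{i\varphi}$, with $\rho=\rho_b(\sin\chi)^{2/(d-1)}$. If $x_0$ is the value of $x$ at $r=0$, then $x=x_0+J(\chi)$, where

$$J(\chi)=\int_0^{\rho(\chi)}\frac{d\rho}{Z},\qquad Z=e^{-i\varphi}f=e^{-i\varphi}+iMe^{i(\varphi-\chi)},\qquad M=\frac{\rho^2}{2\alpha\sin\chi}. \tag{4.1}$$

This axis contains one singular point of each of the kinds noted in [10]:

- the origin $x_0$;
- the branch point $q=0$, at $r_b=\rho_be^{i\varphi}$ and $x_b=x_0+J_b$, where $J_b=J(\pi/2)$;
- for $d\ge6$, a zero of $K$, at $x_c=x_0+J_c$, where $J_c=J(\chi_c)$ and $\sin^2\chi_c=\frac{d-5}{2(d-3)}$.

We write $X_0,X_b,X_c$ for their real parts. Note that $\operatorname{Im}x_b>0$. Indeed, along the horizontal line from $r=+\infty+i\operatorname{Im}r_b$ to $r_b$, $\operatorname{Im}x$ starts at $\operatorname{Im}r_b$ and increases, because $\operatorname{Im}f>0$.

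Let $t$ be the displacement in $x$ from one of these points. The following expansions converge in fractional powers of $t$, so they may be differentiated.

- At $x_b$, with $f_b=1+r_b^2/2\alpha$, we have $t=\frac{r_b\,q^2}{(d-1)f_b}(1+O(q))$ and $K\propto t^{-1/4}(1+O(t^{1/2}))$.
- At $x_c$, $K\propto t^{1/2}(1+O(t))$.
- At $x_0$, for $d\ge6$, $t\propto r^{(d-3)/2}$ and $K\propto t^{1/2}$, with relative corrections $O(r^{(d-5)/2})=O(|t|^{1/3})$.

In each case $N$ has a nonzero limit, since $\tau$ vanishes at $x_b$ and $x_0$ and is not real at $x_c$. The first term of each potential in (2.3) is $O(1/t)$ at $x_b$ and $x_c$, and $O(|t|^{-(d-1)/(d-3)})$ at $x_0$. Therefore

$$V=\frac{\nu^2-1/4}{t^2}+O(|t|^{-2+\epsilon}), \tag{4.2}$$

with the following values.

| | $x_b$ | $x_c$ ($d\ge6$) | $x_0$ ($d\ge6$) |
|---|---|---|---|
| $\nu$ for $\mathsf T,\mathsf S$ | $3/4$ | $0$ | $0$ |
| $\nu$ for $\mathsf V$ | $1/4$ | $1$ | $1$ |
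| $\nu$ for $\mathsf M$ | $1/2$ | regular point | $\frac{d-1}{2(d-3)}$ |
| $\epsilon$ | $1/2$ | $1/2$ | $1/3$ |

The potential $V_{\mathsf S}$ also has poles at the zeros of $N$. These are only apparent singularities. To see this, define

$$v=\frac{K_x}{K}-\frac{L}{nr},\qquad w=v-\frac{N_x}{N},\qquad Q=\frac{L}{nr^2}\Big(f-\frac Ln\Big),$$

so that $V_{\mathsf S}=w^2+w_x+Q$. From (2.1) one has $\frac12rf'-f+\frac Ln=\frac{N}{2n\tau}$, and this identity gives

$$Q_x=\frac{LfN}{n^2r^3\tau},\qquad w^2-w_x=v^2-v_x+\frac{N_x}{nr\tau}.$$

The function $\xi=\psi_x-w\psi$ satisfies

$$\psi=\frac{\xi_x+w\xi}{k^2+Q},\qquad \xi_{xx}=(k^2+Q+w^2-w_x)\,\xi+\frac{Q_x(\xi_x+w\xi)}{k^2+Q}. \tag{4.3}$$

For large $|k|$ the equation for $\xi$ is regular where $N=0$. Hence $\psi$ is single valued around those points.

### 4.2 The Stokes line around the horizon

We follow $x$ along the boundary of $H$. The horizon is at $q_H=1+2\alpha/R_H^2$. The interval $1<q<q_H$ is mapped onto the real axis. The interval $q>q_H$ is mapped onto the half line $\operatorname{Im}x=\beta/4$, $\operatorname{Re}x<X_0$. In particular $x_0=X_0+i\beta/4$.

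On the rest of the boundary $r=\rho e^{i\theta}$, with $\theta=\varphi$ for $|q|<1$ and $\theta=2\varphi$ for $q<-1$. There

$$\frac{d\rho}{dx}=e^{-i\theta}+me^{i\theta},\qquad m=\frac{\rho^2(1-q)}{2\alpha}>0, \tag{4.4}$$

so $d\operatorname{Re}x/d\rho$ has the sign of $\cos\theta$. Thus $\operatorname{Re}x>X_b$ for $-1\le q<1$, $q\neq0$. For $d\ge6$ we also have $\operatorname{Re}x>X_0$ on $q<-1$.

For $d=5$ and $q<-1$ we have $\theta=\pi/2$ and $m^2=\frac\mu\alpha\frac{q-1}{q+1}>1$. So $f\ne0$, and $\operatorname{Re}x$ is constant up to $q=-1$, where $x$ is finite. This shows that

$$X_b<X_0\qquad(d=5). \tag{4.5}$$

Let $X_m=\min(X_0,X_b)$. The image of $\partial H$ meets the half plane $\operatorname{Re}x<X_m$ only along $\operatorname{Im}x=0$ and $\operatorname{Im}x=\beta/4$. By the argument principle, the number of preimages in $H$ is constant in each of the three regions cut out by these lines. For very negative $\operatorname{Re}x$ all preimages lie near $q_H$, where $e^{4\pi x/\beta}$ is a local coordinate. The number is therefore one between the lines and zero outside. So $x$ maps $\{q\in H:\operatorname{Re}x<X_m\}$ biholomorphically onto the half strip $0<\operatorname{Im}x<\beta/4$, $\operatorname{Re}x<X_m$.

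The inverse map extends continuously to the vertical side of the half strip, because its limit sets are connected and the fibres of $x$ are finite. By the boundary inequalities above, it is regular there unless $q=0$ or $q=\infty$.

If $X_b=X_m$, the point $q=0$ does occur, since $\operatorname{Re}x<X_b$ just below it in $H$. It is not a corner, where $q>1$ or $q=\infty$. Hence

$$0<\operatorname{Im}x_b<\beta/4\qquad\text{if }X_b\le X_0. \tag{4.6}$$

Similarly, $x_c$ lies in the half strip or on its vertical side exactly when $X_c\le X_m$. It is the only zero of $K$ in $H$.

Schwarz reflection extends $r(x)$ and $q(x)$ to the whole half plane $\operatorname{Re}x<X_m$, with period $i\beta/2$. Let $X$ be the least real part of those points $x_0,x_b,x_c$ at which the potential is singular. We have shown the following.

> **(A)** The segment from $X$ to $X+i\beta/2$ is a loop around the horizon that encloses only apparent singularities. Its true singular points are those among $x_0$, $x_0+J_b$, $x_0+\bar J_b$ and, for gravitons with $d\ge6$, $x_0+J_c$, $x_0+\bar J_c$, whose real part is $X$.

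To know which points these are, we prove that for every $\alpha>0$

$$X_c<X_b\qquad(d\ge6). \tag{4.7}$$

By (4.1), $X_b-X_c=\int\operatorname{Re}Z\,|Z|^{-2}d\rho$ over $\chi_c<\chi<\pi/2$, with $\operatorname{Re}Z=\cos\varphi+M\sin(\chi-\varphi)$. For $d\ge7$ we have $\sin^2\chi_c\ge\frac14\ge\sin^2\varphi$, so the integrand is positive.

For $d=6$ we have $\varphi=\pi/5$, $\sin^2\chi_c=1/6$ and $M=M_b(\sin\chi)^{-1/5}$, with $M_b=\rho_b^2/2\alpha$. If $\operatorname{Re}Z$ is negative anywhere in the range, then

$$M_b>\frac{6^{-1/10}\cos\varphi}{\sin(\varphi-\chi_c)}>3.$$

In that case $\frac23M<|Z|<\frac43M$ throughout. Since $d\rho/M\propto(\sin\chi)^{-2/5}\cos\chi\,d\chi$, the integral exceeds a positive multiple of $I_+-4I_-$, where

$$I_+=\int_\varphi^{\pi/2}\sin(\chi-\varphi)\cos\chi\,d\chi=\tfrac12\Big[\cos\varphi-\Big(\frac\pi2-\varphi\Big)\sin\varphi\Big]>0.127,\qquad I_-=\tfrac12\,6^{1/5}(\varphi-\chi_c)^2<0.031 .$$

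This proves (4.7).

### 4.3 The unbounded Stokes line

Let $\theta_j=(2j-1)\varphi$, and let $\theta_*$ be the least $\theta_j\ge\pi/2$. Let $D$ be the sector $|\arg r|<\theta_*$, with the slits $\arg r=\pm\theta_j$, $|r|\le\rho_b$ removed. In $D$ the function $q$ is single valued and $\operatorname{Re}q>0$.

On the ray $\arg r=\theta=\theta_j$, equation (4.4) holds for $\rho>\rho_b$, with the same $m(\rho)$ for all $j$. For $\rho<\rho_b$ one has $q=\mp i|q|$, with the upper sign on the clockwise side. There $d\operatorname{Re}x/d\rho$ has the sign of

$$\cos\theta+\frac{\rho^2}{2\alpha}\big(\cos\theta\mp|q|\sin\theta\big). \tag{4.8}$$

For $\theta_j<\pi/2$, integrating (4.4) inwards from infinity gives $\operatorname{Re}x=F(\theta_j)$ at the branch point, where

$$F(\theta)=\cos\theta\left[\rho_b+\int_{\rho_b}^\infty\Big(1-\frac{1+m}{(1+m)^2-4m\sin^2\theta}\Big)d\rho\right].$$

The bracket decreases with $\theta$ and is positive for $\theta\le\pi/6$. So for $d\ge7$

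$$X_b=F(\varphi)>0,\qquad F(\theta_j)<X_b\quad\text{for }\varphi<\theta_j<\pi/2. \tag{4.9}$$

For $d=5,6$ there is no such $\theta_j$, and $\theta_*>\pi/2$.

Near infinity $r(x)=x+o(1)$, so $r(x)$ maps $\operatorname{Re}x>c$ into $D$ when $c$ is large. Take the least $c\ge X_b$ for which $r(x)$ continues holomorphically to $\operatorname{Re}x>c$ with values in $D$. For large $|x|$ the boundary line is also mapped into $D$. If $\theta_*=\pi/2$ this uses $c>0$, which follows from (4.9).

Let $x_p$ be a finite point of the boundary line. As $x\to x_p$, $r$ stays bounded, because $f$ is bounded at large $|r|$. If its limit set contains a regular point of the equation $r_x=f$, then $r(x)$ is holomorphic at $x_p$. Otherwise that connected set is the origin or a single branch point. So $r$ has a limit $r_p$.

Suppose that $r_p\in\partial D$, and by symmetry take $\operatorname{Im}r_p\ge0$. There are four cases.

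1. **$r_p=0$.** Between consecutive slits $x-x_p\propto r^{(d-3)/2}(1+o(1))$. This covers an angle $(d-3)\varphi<\pi$, too small to contain a half disc around $x_p$. This case is impossible.

2. **$r_p$ is a regular point of a slit or of the ray $\theta_*$, not covered by case 4.** Nearby points with $\operatorname{Re}x>c$ are mapped into $D$, so $\operatorname{Re}x$ must have a local maximum along the ray at $r_p$. For $\theta<\pi/2$, (4.8) is positive with the lower sign. With the upper sign it is strictly increasing, because $\rho^2|q|=(\rho_b^{d-1}\rho^{5-d}-\rho^4)^{1/2}$ decreases. On the ray $\theta_*$ the derivative is negative. No local maximum exists, so this case is impossible.

3. **$r_p$ is a branch point with $\theta_j\neq\pi/2$.** Here $x-x_p=aq^2(1+O(q))$, and $\operatorname{Re}a$ has the sign of $\cos\theta_j$. A small half disc corresponds asymptotically to one of the two sectors $\operatorname{Re}(aq^2)>0$.

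   If $\theta_j>\pi/2$, that sector contains an imaginary half axis, contrary to $\operatorname{Re}q>0$. If $\theta_j<\pi/2$, it contains the positive $q$ axis, which is the ray beyond the branch point. Along this ray $\operatorname{Re}x$ increases, so it stays in the half plane and reaches infinity. Hence $c=F(\theta_j)$, and (4.9) forces $j=1$ and $x_p=x_b$.

4. **$\theta_*=\pi/2$ and $r_p=i\rho$ with $\rho\ge\rho_b$.** If $r_p$ is a branch point with $f=0$, then $x-x_p\simeq aq$ with $a$ imaginary, and a half disc cannot lie in $\operatorname{Re}q>0$. Otherwise, since $f$ is real on the axis above $r_p$, that axis is the image of an adjacent piece of the boundary line. Following the line in the direction of increasing $\rho$, $r$ stays imaginary for ever. This contradicts $\operatorname{Re}r\to c>0$.

Thus $r(x)$ is holomorphic, with values in $D$, at every boundary point other than $x_b$ and $\bar x_b$. If $c>X_b$, compactness would allow us to lower $c$. Therefore $c=X_b$. Since $\operatorname{Re}q>0$ excludes the zeros of $K$, we conclude the following.

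> **(B)** In the closed half plane $\operatorname{Re}x\ge X_b$, the only true singular points of the master equation are $x_b$ and $\bar x_b$.

## 5. Greybody factors in the asymptotic limit

### 5.1 General setup

Define amplitudes by $\psi=A_+e^{kx}+A_-e^{-kx}$ and $\psi_x=k(A_+e^{kx}-A_-e^{-kx})$. Then (2.2) becomes

$$\frac{dA_\pm}{dx}=\pm\frac{V}{2k}\big(A_\pm+A_\mp e^{\mp2kx}\big). \tag{5.1}$$

On a vertical line $\operatorname{Re}x=c$ we measure errors relative to $|A_+e^{kc}|+|A_-e^{-kc}|$. The factors $e^{\pm k(x-c)}$ are bounded on bounded segments, because $\operatorname{Im}k$ is bounded. So the amplitudes change by $O(1/k)$ along any bounded regular segment.

The same holds across a zero of $N$. There we transport $\xi$ with the regular equation (4.3), and at the two ends its amplitudes are $\pm kA_\pm$ up to relative errors $O(1/k)$.

The boundary conditions are imposed along the real axis for $h_+$ and $u_-$. For $u_+$ we use the part of the line $\operatorname{Re}x=X_b$ below all singular points, as (B) allows. On these paths $\operatorname{Re}(kx)$ is monotonic, and $V$ and $V_x$ are integrable. Iterating (5.1) and integrating by parts once, as in [16], gives

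$$
\begin{aligned}
h_+,\ u_+:&\quad A_+=1+O(k^{-1}), & A_-e^{-2kx}&=O(k^{-2}),\\
u_-:&\quad A_-=1+O(k^{-1}), & A_+e^{2kx}&=O(k^{-2}).
\end{aligned}\tag{5.2}
$$

In particular $\mathcal W_0=1+O(1/k)$. Hence $\widetilde T=1+O(1/k)$ and $T=\gamma\,(1+O(1/k))$.

Now consider a point $x_j$ of type (4.2). We pass it downwards, from $t=i\delta$ to $t=-i\delta$, with a semicircular detour of radius $1/|k|$ on its right. Without the remainder in (4.2), the solutions are $E(kt)$ and $E(kte^{\pm i\pi})$, where $E(z)=\sqrt{2z/\pi}\,K_\nu(z)\sim e^{-z}$ and $K_\nu$ is the modified Bessel function. They satisfy [17, §10.34]

$$E(ze^{-i\pi})=E(ze^{i\pi})-ic_jE(z),\qquad c_j=2\cos\pi\nu. \tag{5.3}$$

The left side is asymptotic to $e^{z}$ above the singular point. The first term on the right is asymptotic to $e^z$ below it.

These solutions and their $z$ derivatives are bounded on the path, and their Wronskian in $x$ is $2k$. By variation of constants, the remainder in (4.2) changes the transport by

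$$O\Big(|k|^{-1}\int|t|^{-2+\epsilon}|dt|\Big)=O(|k|^{-\epsilon}).$$

Up to this error, one amplitude is unchanged and the other jumps:

$$
\begin{aligned}
\text{downwards, passing on the right:}&\quad A_-\mapsto A_--ic_je^{2kx_j}A_+,\\
\text{upwards, passing on the left:}&\quad A_+\mapsto A_+-ic_je^{-2kx_j}A_-.
\end{aligned}\tag{5.4}
$$

The second rule follows from the first under $t\mapsto-t$. This is the matching used in [2] at the origin, now applied at each singular point.

### 5.2 Gravitational perturbations

From the table in section 4.1, $(c_b,c_c,c_0)=(-\sqrt2,\,2,\,2)$ for the tensorial and scalar types. For the vectorial type all three signs are reversed.

#### 5.2.1 Computation of $R(\omega)$

We carry $u_-$ upwards along the segment in (A), starting from (5.2). To leading order $A_-$ stays equal to 1, so the jumps (5.4) of $A_+$ add up. At the upper end we read off $\hat u_-$, and find

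$$\mathcal W_2=-ie^{\beta\omega/2}\sum_jc_je^{2i\omega x_j}+O\big(|\omega|^{-\epsilon}e^{-2X\operatorname{Im}\omega}\big). \tag{5.5}$$

The sum runs over the singular points on the segment. Together with $\mathcal F$ below, this determines $R$ through (3.2).

#### 5.2.2 Computation of $\widetilde R(\omega)$

We carry $h_+$ from the real point $X_b$ down the line $\operatorname{Re}x=X_b$. By (B), the only true singular point on the way is $\bar x_b$. Below it we take the Wronskian with $u_+$, using (5.2). The result is

$$\mathcal W_1=-ic_be^{-2i\omega\bar x_b}\big(1+O(|\omega|^{-1/2})\big). \tag{5.6}$$

The same formula holds for $\widetilde R=\mathcal W_1/\mathcal W_0$.

#### 5.2.3 Computation of $\gamma(\omega)$

We insert (5.5) and (5.6) in (3.2), and use $\bar x_b=x_0+\bar J_b-i\beta/2$:

$$\mathcal F=c_b\sum_jc_j\,e^{2i\omega(x_j-x_0-\bar J_b)}+O\big(|\omega|^{-\epsilon}e^{2(X_b-X)\operatorname{Im}\omega}\big). \tag{5.7}$$

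Only the products $c_bc_j$ appear. The leading term is therefore independent of $\ell$ and is the same for the three types of perturbation. This equality was previously known to first order in the coupling [7, 8].

For $d=5$, (4.5) shows that the segment contains just the two branch points. Define

$$\sigma=-\frac{4\operatorname{Im}J_b}{\beta}, \tag{5.8}$$

which lies in $(0,1)$ by (4.6). Then, for every $\alpha>0$,

$$\boxed{\ \gamma(\omega)=\frac{e^{\beta\omega}-1}{e^{\beta\omega}+2e^{\sigma\beta\omega}+1+O(|\omega|^{-1/2})}\qquad(d=5).\ } \tag{5.9}$$

The quasinormal frequencies in the strip obey $e^{\beta\omega}+2e^{\sigma\beta\omega}+1=O(|\omega|^{-1/2})$. This is the infinite damping condition sought in [10].

For $d\ge6$, (4.7) removes the branch points from the segment. We may keep the terms of $x_0$, $x_c$ and its mirror image together, since any of them that is off the segment is smaller than the error. For every $\alpha>0$, $\gamma$ is then given by (3.2) with

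$$\boxed{\ \mathcal F=-2\sqrt2\,e^{-2i\omega\bar J_b}\Big(1+e^{2i\omega J_c}+e^{2i\omega\bar J_c}\Big)+O\big(|\omega|^{-1/3}e^{2\Delta\operatorname{Im}\omega}\big)\qquad(d\ge6),\ } \tag{5.10}$$

where $\Delta=\operatorname{Re}J_b-\min(0,\operatorname{Re}J_c)$. By (4.7), $\Delta>0$.

According as $\operatorname{Re}J_c$ is positive, zero or negative, the dominant part of the bracket is

$$1,\qquad 1+2\cosh(2\omega\operatorname{Im}J_c),\qquad\text{or}\qquad 2e^{2i\omega\operatorname{Re}J_c}\cosh(2\omega\operatorname{Im}J_c).$$

None of these vanishes off the imaginary axis. In any strip $0<\delta\le\operatorname{Re}\omega\le C$, it follows that $|\gamma|$ is eventually bounded above and below by positive multiples of $e^{-2\Delta\operatorname{Im}\omega}$. Such a strip contains no quasinormal modes of arbitrarily high damping. In particular, the Einstein tower at $\operatorname{Re}\omega=T_{\mathcal H}\ln3$ does not persist for any $\alpha>0$.

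The constants in these formulas are given by the single quadrature (4.1). At weak coupling $M\ge\rho_b^2/2\alpha\gg1$, and

$$J(\chi)=-\frac{4i\alpha}{(d-1)\rho_b}\left[\int_0^\chi\frac{e^{i(y-\varphi)}\cos y}{(\sin y)^{2/(d-1)}}\,dy+O\Big(\frac{\alpha}{\rho_b^2}\Big)\right]. \tag{5.11}$$

They scale as $\alpha^{(d-2)/(d-1)}$, and so are not analytic in the coupling. For $d=5$, in terms of Euler's beta function,

$$\sigma\simeq\frac1\pi\Big[\frac23+\frac12\mathrm B\Big(\frac14,\frac32\Big)\Big]\Big(\frac{\alpha}{R_H^2}\Big)^{3/4}\approx0.77\Big(\frac{\alpha}{R_H^2}\Big)^{3/4}.$$

### 5.3 Test scalar fields

Here $c_b=0$, so the branch points must be treated more precisely. The singular part of $V_{\mathsf M}$ is $nf_x/2r$. To the right of $x_b$,

$$V_{\mathsf M}=-\sqrt{\frac2\pi}\,B\,t^{-1/2}+(\text{a power series in }t^{1/2}),\qquad B=\frac{d-2}{8\alpha}\sqrt{\frac{\pi(d-1)r_bf_b}{2}}, \tag{5.12}$$

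with principal roots. At $\bar x_b$, $B$ is replaced by $\bar B$.

This potential is integrable, so one iteration of (5.1) is accurate to $O(k^{-2})$. In the off-diagonal term, the power series and the end points contribute $O(k^{-2})$ after an integration by parts. The singular term is evaluated by Hankel's integral,

$$\frac1{2\pi i}\int t^{-1/2}e^{2kt}\,dt=(2\pi k)^{-1/2}.$$

The first rule in (5.4) therefore holds at $\bar x_b$ with $c_j=\bar Bk^{-3/2}+O(k^{-2})$. The errors in (5.2) affect $\mathcal W_1$ only at this last order, so (5.6) holds with this value of $c_b$.

Suppose first that $\operatorname{Re}J_b<0$, which is always so for $d=5$. The segment in (A) then contains only the two branch points. Approaching $x_b$ from below, $t^{-1/2}=i(-t)^{-1/2}$. So the second rule in (5.4) holds with $c_j=iBk^{-3/2}$ at $x_b$ and $c_j=-i\bar Bk^{-3/2}$ at its mirror image, again up to $O(k^{-2})$. With $\sigma$ as in (5.8),

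$$\boxed{\ \mathcal F=\frac{|B|^2e^{\sigma\beta\omega}-\bar B^2}{\omega^3}+O(|\omega|^{-7/2})\qquad(\operatorname{Re}J_b<0).\ } \tag{5.13}$$

In this case $\gamma\to1$ away from the points where $e^{\beta\omega}=1$.

If instead $\operatorname{Re}J_b\ge0$, the origin lies on the segment and dominates, with $c_0=-2\sin\frac{\pi}{d-3}$. Then

$$\boxed{\ \mathcal F=-2\sin\Big(\frac{\pi}{d-3}\Big)\frac{\bar B\,e^{-2i\omega\bar J_b}}{(-i\omega)^{3/2}}\big(1+O(|\omega|^{-1/3})\big)\qquad(\operatorname{Re}J_b\ge0).\ } \tag{5.14}$$

By (5.11), at weak coupling $\operatorname{Re}J_b$ has the sign of

$$\cot\varphi-\int_0^{\pi/2}(\sin y)^{-2/(d-1)}\,dy,$$

which increases with $d$. The two terms are $1.73$ and $2.10$ for $d=7$, and $2.08$ and $2.00$ for $d=8$. So, at weak coupling, the scalar greybody factor tends to 1 for $d\le7$ and decays exponentially for $d\ge8$.

## 6. Greybody factors in the crossover regime

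The estimates of section 5 are not uniform as $\alpha\to0$, because the singular points merge. We now take the limit (3.3) together with $\alpha\to0$, keeping bounded the variable

$$g=\alpha\mu\Big(\frac{k}{n\mu}\Big)^{p},\qquad p=\frac{d-1}{d-2}.$$

By (5.11), this means $J_b,J_c=O(1/k)$. A crossover of this kind was anticipated in [10], and analogous ones occur at small charge or spin [18].

Let $u=\alpha\mu r^{1-d}$, so that $q=\sqrt{1+4u}$. Integrating $1/(1-f)=r^{d-3}(1+q)/2\mu$ term by term in $u$ defines

$$s=\frac{r^n}{n\mu}\big(1-nu+O(u^2)\big).$$

Consider the region where $|u|$ and $|r|$ are below small fixed constants. There $dx=-ds\,(1+O(r^{d-3}))$, uniformly in $\alpha$. Hence

$$x_*-x=s\big(1+O(|s|^{\epsilon})\big),\qquad \epsilon=\frac{d-3}{d-2},$$

where $x_*$ differs from $x_0$ by a real constant of order $1/k$.

In the same region, the first terms of (2.3) and the variation of $N$ are relative corrections of order $r^{d-3}$. Therefore

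$$V=s^{-2}\Big[U\big(\alpha\mu(n\mu s)^{-p}\big)+O(|s|^\epsilon)\Big]. \tag{6.1}$$

Here $s^{-2}U$ is $K_{ss}/K$ for $\mathsf T$ and $\mathsf S$, $K(1/K)_{ss}$ for $\mathsf V$, and $(r^{n/2})_{ss}/r^{n/2}$ for $\mathsf M$. The function $U$ is holomorphic near 0 and depends only on $d$ and on the type of field.

The Bessel equation is now replaced by

$$y_{zz}=\big[1+z^{-2}U(gz^{-p})\big]y. \tag{6.2}$$

Let $y_0\sim e^{-z}$ be the solution that decays along $\arg z=0$, and let $y_\pm\sim e^z$ be those that decay along $\arg z=\pm\pi$. As in (5.3), define the Stokes multiplier by

$$y_+=y_--i\,\mathcal S(g)\,y_0 .$$

For $g$ in any disc, these solutions are given by uniformly convergent Volterra series in a region $|z|\ge\Lambda$. So $\mathcal S$ is entire.

We repeat section 5 on the same two lines. The detours are now single arcs of radius $\Lambda/|k|$, to the left of $x_*$ and to the right of $\bar x_*$. Away from these points the lines converge to the closed and unbounded Stokes lines of the Tangherlini metric [2, 19], so the estimates of section 5.1 are uniform there.

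Near $x_*$ we put $z=k(x_*-x)$ and obtain (6.2). Near $\bar x_*$ we have $s\simeq e^{-i\pi}(x-\bar x_*)$, so $z=k(x-\bar x_*)$ gives (6.2) with $g$ replaced by $e^{i\pi p}g$. In both places the remainder in (6.1) costs $O(|k|^{-\epsilon})$, as before. Since $x_*-\bar x_*=i\beta/2$, (3.2) gives

$$\boxed{\ \mathcal F=\mathcal S(g)\,\mathcal S(e^{i\pi p}g)+O\big(|\omega|^{-\frac{d-3}{d-2}}\big),\ } \tag{6.3}$$

uniformly for bounded $g$.

The map $y\mapsto y_z-(K_z/K)y$ sends the tensorial equation (6.2) to the vectorial one, and sends the asymptotic forms $e^{\pm z}$ to $\pm e^{\pm z}$. It therefore reverses the sign of $\mathcal S$. So (6.3) is also the same for the three types of graviton.

We finally expand in $g$. For $\mathsf T$ one finds $K\propto s^{1/2}(1+\kappa u+\dots)$, and for $\mathsf M$ the same holds for $r^{n/2}$, with

$$\kappa_{\mathsf T}=\frac{d^2-5d+2}{2(d-3)},\qquad \kappa_{\mathsf M}=\frac{d-2}{2}.$$

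Thus $U(u)=-\frac14+\kappa p^2u+O(u^2)$ and $\mathcal S(0)=2$. Varying the Wronskian $W[y_+,y_-]=-2i\mathcal S$ gives

$$\mathcal S'(0)=\frac{\kappa p^2}{i\pi}\int_{i\infty}^{-i\infty}\frac{K_0(z)^2+\pi^2I_0(z)^2}{z^{1+p}}\,dz=-\frac{\pi^2\kappa p^2\,\Gamma(1+p)}{2^p\,\Gamma(1+p/2)^4},$$

where the path passes to the right of $z=0$. The $K_0^2$ term vanishes on closing the path to the right. The $I_0^2$ term is a Weber–Schafheitlin integral [17, §10.22] for $-1<p<0$, and it is analytic in $p$.

With the principal value of $\omega^p$, (6.3) becomes

$$\mathcal F=4+\frac{4\lambda}{R_H^2}\,\varrho\,(\beta\omega)^p+O(g^2)+O\big(|\omega|^{-\frac{d-3}{d-2}}\big),$$

$$\varrho=\frac{2\kappa(d-3)(d-4)}{d-1}\,\pi^{3/2}\Big(\frac{d-3}{4\pi n}\Big)^p\,\frac{\Gamma\big(\frac1{2n}\big)}{\Gamma\big(\frac p2\big)^3}\,\sin\frac{\pi}{2n}.$$

For gravitons $\varrho$ is exactly the coefficient $\varrho_g$ of [5]. For test fields it is $\varrho_s$, if the exponent $\frac{d-1}{d-3}$ printed there is read as $p$.

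There are two differences from [5]. First, the formula there has an extra phase $e^{-2\pi i/(d-2)}$, which amounts to lowering $\arg\omega$ by $2\pi$. Second, [5, 7] find an additional term proportional to $\lambda\beta\omega$. At fixed $g$ it would be of order $|\omega|^{-1/(d-2)}$, larger than the error in (6.3), so no such term is present. In those works it comes from using the uncorrected period of the tortoise coordinate on one contour and the corrected period on the other.

## 7. Conclusions

We have determined the highly damped greybody factors of Gauss–Bonnet black holes for all $d\ge5$ and all positive couplings. At weak coupling the Einstein value $\mathcal F=4$ first acquires the known string correction. It then follows the entire function in (6.3), at frequencies $|\omega|R_H\sim(R_H^2/\alpha)^{(d-2)/(d-1)}$. At infinite damping the complex branch points of the metric take part in the scattering. The three types of graviton remain degenerate at leading order in each regime, while test scalar fields behave very differently.

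Our estimates hold at fixed $\ell$ and bounded $\operatorname{Re}\omega$. They do not address the eikonal limit, nor quasinormal modes whose real part grows without bound. They also refer to Gauss–Bonnet gravity as a complete theory. In string theory, terms of higher order in $\alpha'$ should change the function $U$ in (6.2) beyond its linear term, and it would be interesting to compute their effect on $\mathcal S$.
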